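# Limit sets of maps and semiflows monotone with respect to high-rank cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the order structure of the ω-limit sets of a continuous map that is strongly order preserving with respect to a cone of rank $k$ in a Banach space. Unless it is an adding machine, the limit set of a precompact orbit splits into finitely many cyclically permuted compact pieces, and whether two distinct points are ordered depends only on the pieces containing them. In particular, a connected limit set is ordered or unordered. The adding machine exception is necessary, already for a $C^\infty$ time-periodic equation in $\mathbb R^4$ with $k=2$. We also prove a form of Hirsch's limit set dichotomy for maps, valid in every rank after passing to an iterate. These results extend the trichotomy of Feng, Wang and Wu to discrete time. For semiflows, they remove its homoclinic alternative and its flow extension hypothesis. Neither smoothness nor injectivity is assumed.

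## 1. Introduction

We study continuous dynamical systems on a Banach space $X$ that preserve the relation $x-y\in C$, where $C$ is a cone of rank $k$. Such cones go back to Krasnosel'skij, Lifshits and Sobolev [12] and to Fusco and Oliva [6]. They arise in cyclic feedback systems, in competitive systems and in equations with an indefinite quadratic Lyapunov function. When these equations are periodically forced, the relation is preserved by a period map rather than by a semiflow.

For convex cones, the central fact is Hirsch's limit set dichotomy [8]: two distinct ordered points of a strongly monotone semiflow, with precompact orbits, have either strictly ordered limit sets or a common limit set of equilibria. This statement fails for maps [10]; see [16] for a discussion of substitutes. In higher rank there is the further difficulty that the relation does not come from a partial order.

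Sanchez [13] asked whether the limit set $\Omega$ of a *pseudo-ordered* orbit of a flow, that is, an orbit containing two distinct ordered points, is ordered. For continuous semiflows that extend to flows on their limit sets, Feng, Wang and Wu [4, Theorem B] proved a trichotomy: $\Omega$ is ordered, or is an unordered set of equilibria, or has an ordered homoclinic property. The last two alternatives were later excluded for $C^1$ semiflows with compact, strongly positive derivatives that satisfy a focusing condition; see Feng [3] and the finite-dimensional work cited there. Cheng, Zhang and Zhou [2] compared the limit sets of recurrent points of continuous semiflows. For maps, Hirsch [9] described the attractor-free sets in the smooth case of rank one. Tereščák [15] and Gao and Zhou [7] treated smooth systems that preserve a whole nested family of cones.

Our aim is to describe all limit sets of precompact orbits of a continuous map preserving a single cone. The arguments of [2, 4] move one point a short distance along its orbit while keeping another point still, which is impossible in discrete time. The answer is also different. We show that one of the following holds (Theorem A):

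1. $\Omega$ is a finite cycle of disjoint compact ordered sets;
2. $\Omega$ is a finite cycle of disjoint compact unordered sets;
3. $\Omega$ is an adding machine.

In the first two cases the pieces can be chosen so that the relation is also constant between any two of them. The theorem compares two different limit sets in the same way. It yields a limit set dichotomy and a trichotomy for pseudo-ordered orbits of maps (Theorem B), and a sharper form of the trichotomy of [4] for semiflows (Theorem C). It is natural to expect that the third case is contained in the first two. We show that it is not, although it is in finite dimensions when the derivative is strongly positive (Theorem D).

As in [9], we use trapping regions. The main observation is that two kinds of sets give rise to such regions without any transitivity of the relation. One is the set of points ordered with *at least one* member of an ordered limit pair. The other is the set of points ordered with *both* members of an unordered limit pair (Lemma 3.5).

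Section 2 contains the definitions and statements. Theorem A is proved in Section 3, Theorems B and C in Section 4, and Theorem D in Section 5. Section 6 treats convex cones, nested cones and one further example.

## 2. Notations and main results

A closed subset $C$ of a Banach space $X$ is a *cone of rank $k\ge1$* if $\mathbb RC\subset C$ and the largest dimension of a linear subspace contained in $C$ is $k$. It is *complemented* if some closed subspace $H^c$ of codimension $k$ meets $C$ only at $0$.

Points $x,y$ are *ordered*, written $x\sim y$, if $x-y\in C$, and *unordered* otherwise. For sets, $A\sim B$ means that $a\sim b$ for all $a\in A$ and $b\in B$. A set $A$ is *ordered* if $A\sim A$, and *unordered* if no two distinct points of it are ordered.

Let $Y\subset X$ carry the relative topology, and let $F:Y\to Y$ be continuous. Our standing hypothesis is the analogue of the strong order preserving property of [14].

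**(H)** If $x\sim y$, then $Fx\sim Fy$. If in addition $x\neq y$, then $F^nU\sim F^nV$ for some $n\ge0$ and some neighborhoods $U$ of $x$ and $V$ of $y$.

This holds if $F$ is *strongly monotone*, that is, if $x-y\in C\setminus\{0\}$ implies $Fx-Fy\in\operatorname{int}C$.

We write $x_n=F^nx$. The orbit $O^+(x)=\{x_n:n\ge0\}$ is *precompact* if its closure in $Y$ is compact. Its limit set $\omega(x)$ is then nonempty and compact, and $F\omega(x)=\omega(x)$. The orbit and limit set under $F^m$ are denoted by $O_m^+(x)$ and $\omega_m(x)$. Points $x,y$ are *asymptotic* if $\|x_n-y_n\|\to0$. The orbit of $x$ is *pseudo-ordered with lag* $\tau\ge1$ if $x_i$ and $x_{i+\tau}$ are distinct and ordered for some $i$.

**Definition 2.1.** A pair of sets $(A,B)$ is *homogeneous* if either $A\sim B$, or $a\not\sim b$ for all $a\in A$ and $b\in B$ with $a\ne b$.

**Definition 2.2.** A *cyclic decomposition* of a compact invariant set $\Omega$ is a partition into nonempty compact *pieces* $\Omega_i$, $i\in\mathbb Z/m\mathbb Z$, with $F\Omega_i=\Omega_{i+1}$. It is *homogeneous* if every pair $(\Omega_i,\Omega_j)$ is homogeneous, including those with $i=j$.

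The set $\Omega$ is an *adding machine* if $F|_\Omega$ is conjugate to addition of $1$ on a group $\varprojlim\mathbb Z/m_\nu\mathbb Z$, where $m_\nu\mid m_{\nu+1}$ and $m_\nu\to\infty$. Such a set is a minimal Cantor set.

**Theorem A.** *Assume (H), and let $x,y$ have precompact orbits. Then at least one of the following holds:*

*(i) $\omega(x)$ and $\omega(y)$ have cyclic decompositions $\{\Omega_i\}$ and $\{\Omega'_j\}$, identical if $\omega(x)=\omega(y)$, such that every pair $(\Omega_i,\Omega'_j)$ is homogeneous;*

*(ii) $\omega(x)=\omega(y)$ is an adding machine.*

*In particular, $\omega(x)$ has a homogeneous cyclic decomposition or is an adding machine. If $\omega(x)$ is connected or contains a fixed point, then it is ordered or unordered.*

**Remark 2.3.** The proof uses only that $\sim$ is a closed, reflexive, symmetric relation on a metric space, and that (H) holds.

**Theorem B.** *Assume (H). Let $x$ have a precompact orbit, and put $\Omega=\omega(x)$.*

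*(a) If $y\sim x$ has a precompact orbit, then either $x$ and $y$ are asymptotic, or $\omega_m(x)\sim\omega_m(y)$ for some $m\ge1$.*

*(b) If $O^+(x)$ is pseudo-ordered with lag $\tau$, then at least one of the following holds:*

- *$\Omega$ has a homogeneous cyclic decomposition with $\Omega_i\sim\Omega_{i+\tau}$ for all $i$;*
- *$F^\tau$ is the identity on $\Omega$;*
- *$\Omega$ is an adding machine.*

*If moreover $\Omega$ is connected or contains a fixed point, then it is ordered or is an unordered set of fixed points of $F^\tau$.*

*(c) Let $C$ be complemented. If $\Omega$ is an adding machine or has a cyclic decomposition into ordered pieces, then $F|_\Omega$ is conjugate to the restriction of a continuous map of $\mathbb R^k$ to a compact invariant set. In all other cases, $\Omega$ has a cyclic decomposition into unordered pieces.*

In the next theorem, orbits and limit sets are those of the semiflow.

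**Theorem C.** *Let $\Phi_t$ be a continuous semiflow on $Y$ such that $\Phi_T$ satisfies (H) for all $T$ in some nonempty open interval. Let $x,y$ have precompact semi-orbits. Then $(\omega(x),\omega(y))$ is homogeneous. If $x\sim y$ and $x\ne y$, then either*

*(i) $\omega(x)\sim\omega(y)$, or*

*(ii) $\omega(x)=\omega(y)$ is an unordered set of equilibria.*

**Remark 2.4.** Taking $x$ and $y$ on one semi-orbit, we find that one of the first two alternatives of [4, Theorem B] always holds. No flow extension, solidity of $C$, or monotonicity for small times is needed. We do not exclude alternative (ii).

**Theorem D.** *(a) There is a $C^\infty$, globally Lipschitz equation $\dot x=f(t,x)$ in $\mathbb R^4$, of period one in $t$, with the following properties. Its period map is strongly monotone with respect to a complemented quadratic cone of rank two. Some bounded pseudo-ordered orbit has as its limit set an adding machine with no homogeneous cyclic decomposition.*

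*(b) Assume (H), with $\dim X<\infty$, $Y$ open and $F$ of class $C^1$. Suppose that $O^+(x)$ is precompact and that $DF(z)(C\setminus\{0\})\subset\operatorname{int}C$ for all $z\in\omega(x)$. Then $\omega(x)$ has a homogeneous cyclic decomposition.*

## 3. Proof of Theorem A

We assume (H) throughout this section. Call $(a,b)$ *eventually ordered* if $a_n\sim b_n$ for some $n$, and hence for all large $n$. The first lemma is a variant of [4, Lemma 4.1].

**Lemma 3.1.** *Let $T\subset Y\times Y$ be compact. Suppose that for each $(p,q)\in T$ there is a $j\ge0$ such that $p_j,q_j$ are distinct and ordered. Then there are $\varepsilon>0$ and $n_0$ such that $u_n\sim v_n$ whenever $n\ge n_0$ and $\|u-p\|,\|v-q\|\le\varepsilon$ for some $(p,q)\in T$.*

*Proof.* By (H), the interiors of the sets $\{(u,v):u_n\sim v_n\}$ increase with $n$ and cover $T$. One of them therefore contains $T$. ∎

Fix $x,y$ with precompact orbits, and put
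$$L=\overline{O^+(x)}\cup\overline{O^+(y)},\qquad K=\omega(x)\cup\omega(y).$$
For the rest of the section, points belong to $L$ and topological notions are relative to $L$.

A non-asymptotic pair is of *Type I* if it is eventually ordered, and of *Type II* otherwise. Asymptotic pairs have no type. A *limit pair* of $(a,b)$ is a limit $(p,q)$ of $(a_{t_i},b_{t_i})$, with $t_i\to\infty$, such that $p\ne q$. Limit pairs exist exactly when $a,b$ are not asymptotic. By (H) and the closedness of $C$,
$$\text{limit pairs of a Type I pair are ordered, and those of a Type II pair are unordered.}\tag{3.1}$$

For $n\ge1$, the set $L$ is the union of the $2n$ compact sets $\overline{O_n^+(z)}$, where $z\in\{x_0,\dots,x_{n-1},y_0,\dots,y_{n-1}\}$. We call these the *$n$-strands*. Form a graph by joining two strands when they intersect. The union of the strands in one component of this graph is an *$n$-cell*. Let $L_n(a)$ be the $n$-cell containing $a$, and put $K_n(a)=K\cap L_n(a)$.

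The map $F$ sends each $n$-strand into an $n$-strand, and $F^n$ sends it into itself. Together with the invariance of the limit sets, this gives the following properties.

- **(C1)** The $n$-cells form a finite partition of $L$ into open and closed sets. The map $F$ sends cells into cells, and the induced map on cells is a permutation whose $n$th power is the identity. If $n\mid m$, then $L_m(a)\subset L_n(a)$.
- **(C2)** $K_n(a)$ is the union of the sets $\omega_n(z)$ belonging to the strands of $L_n(a)$. Also $FK_n(a)=K_n(Fa)$.
- **(C3)** The nonempty intersections of the $n$-cells with $\omega(x)$ form a cyclic decomposition of $\omega(x)$, and likewise for $\omega(y)$. If $\omega(x)\cap\omega(y)\neq\emptyset$, all the $n$-cells form a single cycle.

If $\omega(x)\cap\omega(y)=\emptyset$, the two orbit closures are disjoint, since the limit set of a common point would lie in both $\omega(x)$ and $\omega(y)$. They are then the two $1$-cells.

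Points $a,b$ are *in phase* if $L_n(a)=L_n(b)$ for every $n$. By (C1), whether a pair lies within one $n$-cell is unchanged by iterating the pair or by passing to a limit of its iterates.

**Lemma 3.2.** *If $N\subset L$ is open and $F^n\overline N\subset N$, then $K_n(a)\subset N$ for every $a\in N$.*

*Proof.* Let $N^*$ be the open set of points whose $F^n$-orbit enters $N$. If a strand $\overline{O_n^+(z)}$ meets $N^*$, then $z_{nj}$ lies in the compact set $F^n\overline N$ for all large $j$. Hence $\omega_n(z)\subset N$, and the whole strand lies in $N^*$. This conclusion passes to every strand meeting this one, and so to all strands of $L_n(a)$. Now use (C2). ∎

We first treat pairs that are not in phase.

**Lemma 3.3.** *If $(p,q)$ is eventually ordered and not in phase, then $K_m(p)\sim K_m(q)$ for some $m$.*

*Proof.* If $K_m(p_j)\sim K_m(q_j)$, then applying $F^{mj-j}$ gives $K_m(p)\sim K_m(q)$. So we may assume $p\sim q$.

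Choose $l$ with $L_l(p)\ne L_l(q)$. Apply Lemma 3.1 to the compact set of ordered pairs in $L_l(p)\times L_l(q)$, and fix a positive multiple $n\ge n_0$ of $l$. Cover $L$ by finitely many open sets of diameter at most $\varepsilon$, each contained in an $l$-cell. For $S\subset L$, let $N(S)$ be the union of the members of this cover that meet $S$, and define
$$\sigma S=F^n\overline{N(S)}\supset F^nS.$$
If $S\subset L_l(p)$, $S'\subset L_l(q)$ and $S\sim S'$, then $\sigma S$ and $\sigma S'$ have the same three properties.

The operation $\sigma$ takes only finitely many values. Hence there is an $r\ge1$ such that $S=\sigma^r\{p\}$ and $S'=\sigma^r\{q\}$ are both fixed by $\sigma^r$. With $m=nr$ we have $p_m\in S$ and
$$F^m\overline{N(S)}\subset\sigma^rS=S\subset N(S).$$
Lemma 3.2 gives $K_m(p)=K_m(p_m)\subset N(S)$. Therefore $K_m(p)=F^mK_m(p)\subset S$. Likewise $K_m(q)\subset S'$. Since $S\sim S'$, the lemma follows. ∎

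**Corollary 3.4.** *Every $n$ has a multiple $m$ such that $(K_m(p),K_m(q))$ is homogeneous whenever $L_n(p)\ne L_n(q)$.*

*Proof.* Let $T$ be the compact set of ordered pairs in $K\times K$ whose entries lie in different $n$-cells. By Lemma 3.3, $T$ is a union of products $K_l(p)\times K_l(q)$ with $n\mid l$. These are open in $K\times K$, so finitely many suffice. Let $m$ be a common multiple of $n$ and the corresponding numbers $l$. Each product $K_m(p)\times K_m(q)$ is then contained in $T$ or disjoint from it. ∎

The next lemma is our substitute for transitivity.

**Lemma 3.5.** *For every non-asymptotic pair $(a,c)$ there is an $n\geq1$ with the following property. If $j\ge0$ and $b\in L_n(a_j)$, then at least one of $(b,a_j)$ and $(b,c_j)$ is non-asymptotic and has the type of $(a,c)$.*

*Proof.* Fix a limit pair $(p,q)=\lim(a_{t_i},c_{t_i})$, and define
$$W(u,v)=\begin{cases}\{w\in L:w\sim u\ \text{ or }\ w\sim v\}&\text{if $(a,c)$ is of Type I},\\ \{w\in L:w\sim u\ \text{ and }\ w\sim v\}&\text{if $(a,c)$ is of Type II}.\end{cases}$$
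In the first case $p\sim q$, so each point of $W(p,q)$, including $p$ and $q$ themselves, is ordered with and distinct from one of $p,q$. In the second case $p\not\sim q$, so $p,q\notin W(p,q)$, and each point of $W(p,q)$ is ordered with and distinct from both.

Apply (H) at each point of the compact set $W(p,q)$ and take a finite subcover. We obtain an open set $N\supset W(p,q)$, a neighborhood $\mathcal U$ of $(p,q)$ and an $n_0\ge1$ such that
$$F^n\overline N\subset W(u_n,v_n)\qquad\text{for all }n\ge n_0,\ (u,v)\in\mathcal U.\tag{3.2}$$
In the second case we also arrange that $p\notin N$.

Since $L$ is compact and $C$ is closed, $W(u,v)\subset N$ for all $(u,v)$ close to $(p,q)$. Fix $i$ with $(a_{t_i},c_{t_i})\in\mathcal U$, and put $n=t_{i'}-t_i$ with $i'$ large. Then
$$F^n\overline N\subset W(a_{t_{i'}},c_{t_{i'}})\subset N,$$
so Lemma 3.2 applies to $N$ and $n$.

Now let $b\in L_n(a_j)$. Along a subsequence, $b_{t_i-j}$ converges to a point $r\in K_n(p)$.

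Suppose $(a,c)$ is of Type I. Then $p\in N$, so $r\in N$ by Lemma 3.2. For large $i$ in the subsequence, $b_{t_i-j}\in N$ and $(a_{t_i},c_{t_i})\in\mathcal U$. By (3.2), one of $(b,a_j)$ and $(b,c_j)$ is eventually ordered. If that pair is not asymptotic, it is of Type I. If it is asymptotic, the other pair has $(p,q)$ or $(q,p)$ as a limit pair, and is of Type I by (3.1).

Suppose $(a,c)$ is of Type II. Since $p\in K_n(r)\setminus N$, Lemma 3.2 gives $r\notin N$. Thus $r\not\sim p$ or $r\not\sim q$. So one of $(b,a_j)$ and $(b,c_j)$ has an unordered limit pair, and is of Type II. ∎

**Proposition 3.6.** *Suppose $\omega(x)\cap\omega(y)\ne\emptyset$.*

*(a) If some non-asymptotic pair $(a,c)$ is in phase, then there is an $n$ such that every non-asymptotic pair within an $n$-cell has the type of $(a,c)$.*

*(b) If, for every $n$, both types occur among the pairs within $n$-cells, then $K$ is an adding machine and $\max_p\operatorname{diam}K_{\nu!}(p)\to0$ as $\nu\to\infty$.*

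*Proof.* (a) Take $n$ from Lemma 3.5 for $(a,c)$. Call a non-asymptotic pair *opposite* if its type differs from that of $(a,c)$.

We claim that $(w,a_j)$ is not opposite when $w\in L_n(a_j)$. Suppose it is. By the choice of $n$, the pair $(w,c_j)$ has the type of $(a,c)$. So does $(a_j,c_j)$. But $c_j$ is in phase with $a_j$, so Lemma 3.5 applies to the pair $(a_j,w)$ with $b=c_j$. It shows that $(c_j,a_j)$ or $(c_j,w)$ is opposite, a contradiction.

Now suppose that an opposite pair $(u,v)$ lies within an $n$-cell. Take $n'$ from Lemma 3.5 for $(u,v)$. By (C3), some $a_j$ belongs to $L_{nn'}(u)$. Then $(a_j,u)$ or $(a_j,v)$ is opposite. Since $u,v\in L_n(a_j)$, this contradicts the claim.

(b) By (a), no non-asymptotic pair is in phase. So for every $n$ some $n$-cell contains two points that are not in phase. Hence the number $m_\nu$ of $\nu!$-cells tends to infinity.

Fix $p\in K$ and put $P=\bigcap_nK_n(p)$. We show that $P=\{p\}$. Let $(u,v)$ be a non-asymptotic pair within an $n$-cell. By (C3) there are $t_\nu\to\infty$ with $u_{t_\nu}\in L_{\nu!}(p)$. Along a subsequence, $(u_{t_\nu},v_{t_\nu})$ converges to some $(p',q)$ with $p'\in P$ and $q\in K_n(p)\setminus P$.

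If $(u,v)$ is of Type I, then $p'\sim q$, and Lemma 3.3 gives $\{q\}\sim P$. If it is of Type II, then $p'\not\sim q$, and Lemma 3.3 shows that $q$ is not eventually ordered with any point of $P$.

Make both choices for $n=1!,2!,\dots$, and take accumulation points $r,s\in P$ of the two resulting sequences of points $q$. Then $\{r\}\sim P$ by closedness. By (H), $s$ is unordered with every point of $P\setminus\{s\}$. These two facts force first $r=s$ and then $P=\{s\}$.

Thus the nested partitions by $\nu!$-cells separate the points of $K$. By compactness, their diameters on $K$ tend to zero. Labelling $K_{\nu!}(x_i)$ by $i\bmod m_\nu$ defines a homeomorphism $K\to\varprojlim\mathbb Z/m_\nu\mathbb Z$ that conjugates $F$ to addition of $1$. ∎

Types give no direct information about asymptotic pairs in $K$. The next proposition covers these as well.

**Proposition 3.7.** *Let $M$ be an $n$-cell.*

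*(a) If $M$ contains no pair of Type II, then $K\cap M$ is ordered.*

*(b) If $M$ contains no pair of Type I, then $K\cap M$ is unordered.*

*Proof.* (a) By (C2), it suffices to prove $\omega_n(u)\sim\omega_n(v)$ for $u,v\in M$. Suppose first that no point of $\omega_n(v)$ is asymptotic to $u$. Then every pair in $\{u\}\times\omega_n(v)$ is of Type I. Lemma 3.1 gives
$$\{u_{nj}\}\sim F^{nj}\omega_n(v)=\omega_n(v)$$
for large $j$, and the assertion follows. The same argument applies with $u$ and $v$ interchanged.

In the remaining case, some $u'\in\omega_n(v)$ is asymptotic to $u$, and some $v'\in\omega_n(u)$ is asymptotic to $v$. Then
$$\omega_n(u)=\omega_n(u')\subset\omega_n(v)=\omega_n(v')\subset\omega_n(u).$$
Hence $u'\in\omega_n(u')$, and all these sets equal $\overline{O_n^+(u')}$. Since $u'$ is recurrent, every pair of distinct points of $O_n^+(u')$ is a limit pair of itself. Such a pair is therefore of Type I, and is ordered by (3.1). So $\overline{O_n^+(u')}$ is ordered.

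(b) Suppose $p,q\in K\cap M$ are distinct and ordered. By (H), they have neighborhoods $U,V\subset M$ such that all pairs in $U\times V$ are eventually ordered, and hence asymptotic. In particular, any two points of $U$ are asymptotic.

Choose $z\in\{x,y\}$ with $p\in\omega(z)$, and choose $i\ge0$ and $\tau\ge1$ with $z_i,z_{i+\tau}\in U$. These two points are asymptotic, so $F^\tau p=p$. Similarly $q$ is periodic. But distinct periodic points are not asymptotic, a contradiction. ∎

*Proof of Theorem A.* If the two limit sets are disjoint, (i) follows from (C3) and Corollary 3.4 with $n=1$.

Suppose they intersect. If the hypothesis of Proposition 3.6(b) holds, then $K$ is an adding machine. It is minimal, so $\omega(x)=\omega(y)=K$, which is (ii). Otherwise there is an $n$ for which at most one type occurs within $n$-cells. By Proposition 3.7, every $K_n(p)$ is ordered or unordered. With $m$ from Corollary 3.4, all pairs $(K_m(p),K_m(q))$ are then homogeneous, and (i) follows from (C3).

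For the last assertions take $y=x$. A set that is connected or contains a fixed point is not an adding machine, and its only cyclic decomposition has one piece. ∎

## 4. Proofs of Theorems B and C

*Proof of Theorem B.* (a) Suppose $x,y$ are not asymptotic, so that $(x,y)$ is of Type I. If they are not in phase, Lemma 3.3 applies, because $\omega_m(z)\subset K_m(z)$ for $z=x,y$. If they are in phase, their limit sets intersect. Propositions 3.6(a) and 3.7(a) then give an $m$ for which $K_m(x)$ is ordered, and this set contains $\omega_m(x)\cup\omega_m(y)$.

(b) By monotonicity and closedness, $p\sim F^\tau p$ for all $p\in\Omega$. Suppose the last two alternatives fail, and take a homogeneous cyclic decomposition. If $F^\tau$ were the identity on one piece, it would be the identity on all the images of that piece, and so on $\Omega$. Thus each $\Omega_i$ contains a point $p\ne F^\tau p$, and homogeneity gives $\Omega_i\sim\Omega_{i+\tau}$. The final assertion is the case of a single piece.

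(c) If one piece of a cyclic decomposition is ordered, then so are its images, which are all the pieces. The last assertion therefore follows from Theorem A.

The quotient map $X\to X/H^c\cong\mathbb R^k$ is injective on ordered sets. If the pieces are ordered, it embeds each of them, and translating the images apart embeds $\Omega$. An adding machine embeds in $\mathbb R$. In both cases the induced map on the image extends to $\mathbb R^k$ by Tietze's theorem. ∎

*Proof of Theorem C.* We choose a time step by the category argument of Croft and Kingman (see [11]). If an open set $U$ meets $\omega(x)$, then $S=\{t>0:\Phi_tx\in U\}$ is open and unbounded. For $0<\alpha<\beta$, the set $\bigcup_{n\ge n_0}(n\alpha,n\beta)$ contains a half-line. Hence
$$\{T>0:nT\in S\text{ for some }n\ge n_0\}$$
is open and dense in $(0,\infty)$.

Let $n_0$ run over the positive integers, and let $U$ run over the balls of rational radius centered in a countable dense subset of $\omega(x)$. Do the same for $y$. Baire's theorem gives a $T$ such that $F=\Phi_T$ satisfies (H) and the limit sets of $x,y$ under $F$ equal those under the semiflow. These sets are connected, so $(\omega(x),\omega(y))$ is homogeneous by Theorem A.

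Now let $x\sim y$ with $x\ne y$, and suppose (i) fails. Then $\omega(x)\times\omega(y)$ contains no ordered pair of distinct points. For all small $s\ge0$, the pair $(x,\Phi_sy)$ is eventually ordered under $F$, by (H). It can have no limit pair, so it is asymptotic.

Taking $s=0$ gives $\omega(x)=\omega(y)$, and this set is unordered. Moreover $y$ and $\Phi_sy$ are asymptotic under $F$. Thus $\Phi_s$ is the identity on $\omega(y)$ for all small $s$, and hence for all $s\ge0$. ∎

## 5. The adding machine alternative (Theorem D)

*Proof of Theorem D(a).* We use nested periodic balls, as in the constructions of Bowen and Franks [1] and Franks and Young [5]. The additional task is to keep monotonicity while the direction of separation alternates between the cone and its complement.

Write points of $\mathbb R^4=\mathbb C^2$ as $\xi=(\xi_1,\xi_2)$, with the real inner product. Put
$$J\xi=(\xi_1,-\xi_2),\qquad Q(\xi)=\langle J\xi,\xi\rangle,\qquad C=\{Q\ge0\}.$$
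This is a complemented cone of rank two. Call a unit vector $v$ *null* if $Q(v)=0$; then $|v_1|^2=|v_2|^2=1/2$. For a vector field $f(t,x)$ define
$$\Lambda f(t,x)=\min_{v\text{ null}}\langle JD_xf(t,x)v,v\rangle .$$
We have $\Lambda(f+g)\ge\Lambda f+\Lambda g$ and $\Lambda g\ge-\|D_xg\|$. The rotation fields $(i\alpha\xi_1,i\beta\xi_2)$ have $\Lambda=0$, and $\Lambda(J\nabla V)=\min_{v\text{ null}}D^2V(v,v)$.

*Step 1: the inductive statement.* We construct smooth fields $f_j$ of period one in $t$, integers $N_j$, smooth $N_j$-periodic curves $c_j$, and numbers $0<\sigma_j\le\rho_j$. Let $B_j(t,\rho)$ be the union of the closed balls of radius $\rho$ about the points $c_j(t+s)$, $s=0,\dots,N_j-1$. We require, for all $t$:

- **(P1)** The $N_j$ balls forming $B_j(t,3\rho_j)$ are disjoint.
- **(P2)** $\Lambda f_j\ge0$, and $\Lambda f_j(t,x)>0$ for $x\notin B_j(t,\rho_j)$.
- **(P3)** $f_j(t,c_j(t)+\xi)=\dot c_j(t)+(i\alpha_j\xi_1,i\beta_j\xi_2)$ for $|\xi|\le\sigma_j$, with constants satisfying $N_j\alpha_j,N_j\beta_j\in2\pi\mathbb Z$.

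Start with $N_0=\rho_0=\sigma_0=1$, $c_0=0$, $\alpha_0=\beta_0=0$ and $f_0=\psi(|x|^2)Jx$. Here $\psi$ is smooth and nondecreasing, vanishes exactly on $(-\infty,1]$, and is constant on $[2,\infty)$. Property (P2) holds because $\langle JDf_0\,v,v\rangle=\psi+2\psi'\langle x,v\rangle^2$ for unit $v$.

*Step 2: the induction.* We describe the step for even $j$. For odd $j$, interchange the roles of the two complex coordinates and of $\alpha,\beta$, keeping $J$ unchanged.

For an integer $n\ge2$, put
$$N_{j+1}=nN_j,\qquad \alpha_{j+1}=\alpha_j+\frac{2\pi}{N_{j+1}},\qquad\beta_{j+1}=\beta_j,$$
$$\zeta(t)=\tfrac12\sigma_je^{i\alpha_{j+1}t},\qquad c_{j+1}(t)=c_j(t)+(\zeta(t),0).$$
Then $\zeta(t+N_j)=e^{2\pi i/n}\zeta(t)$. For $M>0$, the function
$$U(t,\xi)=|\xi_1^n-\zeta(t)^n|^2+M|\xi_2|^2$$
has period $N_j$ in $t$. Its zeros in $\xi$ are the vertices $(\zeta(t+lN_j),0)$, $0\le l<n$, of a regular polygon. The least distance between vertices is $d_j=\frac12\sigma_j|e^{2\pi i/n}-1|\le\sigma_j$.

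Put $\rho_{j+1}=d_j/20$. The closed balls of radius $3\rho_{j+1}$ about the vertices are disjoint and lie in $\{|\xi|<\sigma_j\}$. This gives (P1) for $j+1$, together with
$$B_{j+1}(t,3\rho_{j+1})\subset B_j(t,\rho_j),\qquad\rho_{j+1}\le\rho_j/20.\tag{5.1}$$

Fix a smooth function $\chi$ that equals $1$ on $\{|\xi|\le2\rho_j\}$ and is supported in $\{|\xi|<3\rho_j\}$. Fix a smooth convex function $\varphi$ that vanishes on $(-\infty,0]$ and has $\varphi'>0$ on $(0,\infty)$. Define
$$g(t,\xi)=\chi(\xi)\Big[\frac{2\pi}{N_{j+1}}(i\xi_1,0)+\varepsilon J\nabla_\xi\big(\varphi(U(t,\xi)-\delta)\big)\Big],$$
$$f_{j+1}(t,x)=f_j(t,x)+\sum_{s=0}^{N_j-1}g\big(t+s,\,x-c_j(t+s)\big).$$
The summands have disjoint supports, and $f_{j+1}$ has period one.

Let $\kappa$ be the minimum of $\Lambda f_j(t,c_j(t)+\xi)$ over $t\in\mathbb R$ and $2\rho_j\le|\xi|\le3\rho_j$. It is positive by (P1), (P2) and periodicity. Put $\eta=\min(\kappa/3,2^{-j})$, and choose the parameters in the following order.

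1. Take $n$ so large that the rotation terms contribute less than $\eta$ to the $C^{j+1}$ norm of $f_{j+1}-f_j$, as a function of $(t,x)$.
2. Take $M$ so large that $D_\xi^2U(v,v)>0$ for all $t$, all $|\xi|\le3\rho_j$ and all null $v$. This is possible because $|v_2|^2=1/2$.
3. Take $\delta>0$ so small that $\{U(t,\cdot)\le\delta\}$ lies within $\rho_{j+1}$ of the vertices. The choice is uniform in $t$, since $U(t,\cdot)$ is $U(0,\cdot)$ composed with a rotation.
4. Take $\varepsilon>0$ so small that the gradient terms contribute less than $\eta$ to the same $C^{j+1}$ norm.
5. Take $\sigma_{j+1}\in(0,\rho_{j+1}]$ so small that $U<\delta$ within $\sigma_{j+1}$ of the vertices.

We check (P2). Outside $B_j(t,3\rho_j)$ the field is unchanged. On the shells $2\rho_j\le|\xi|\le3\rho_j$ about the old centers, $\Lambda f_{j+1}\ge\kappa-2\eta>0$. For $|\xi|<2\rho_j$, the convexity of $\varphi$ gives
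$$\Lambda f_{j+1}\ge\varepsilon\,\varphi'(U-\delta)\min_{v\text{ null}}D^2_\xi U(v,v).$$
The right side is nonnegative, and is positive outside the balls of radius $\rho_{j+1}$ about the vertices.

Within $\sigma_{j+1}$ of $c_{j+1}(t)$, the gradient term vanishes and (P3) for $j$ applies. Hence
$$f_{j+1}(t,c_{j+1}(t)+\xi)=\dot c_j(t)+\big(i\alpha_{j+1}(\zeta(t)+\xi_1),\,i\beta_j\xi_2\big),$$
which is (P3) for $j+1$.

*Step 3: strong monotonicity of the limit.* The fields $f_j$ converge with all derivatives to a smooth field $f$. It equals $f_0$ for $|x|\ge3$, so it is globally Lipschitz. We have $\Lambda f\ge0$. By (5.1), $f=f_j$ outside $B_j(t,3\rho_j)$. Thus $\Lambda f(t,\cdot)>0$ outside $\bigcap_jB_j(t,3\rho_j)$. By (P1) and (5.1), this intersection contains no nontrivial segment.

If two distinct solutions satisfy $Q(x-y)=0$ at a time $t$, then at that time
$$\frac d{dt}Q(x-y)\ge2|x-y|^2\int_0^1\Lambda f\big(t,y+s(x-y)\big)\,ds>0 .$$
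So if $Q(x-y)\ge0$ at one time, then $Q(x-y)>0$ at all later times. In particular, the period map $F$ is strongly monotone.

*Step 4: the limit set.* By (P3), $c_j$ solves $\dot x=f_j(t,x)$. The curves $c_j$ converge uniformly to a solution $c$ of $\dot x=f(t,x)$, and $|c-c_j|\le\frac12\sum_{l\ge j}\sigma_l\le\rho_j$. Put $p=c(0)$. Then $|F^{N_j}p-p|\le2\rho_j\to0$, so $O^+(p)\subset\omega(p)$.

The vector $F^{N_j}p-p$ lies within $2\rho_{j+1}=d_j/10$ of $c_{j+1}(N_j)-c_{j+1}(0)$. The latter has length $d_j$, and belongs to $\mathbb C\times\{0\}$ for even $j$ and to $\{0\}\times\mathbb C$ for odd $j$. Hence $F^{N_j}p$ is distinct from $p$, is ordered with $p$ for even $j$, and is unordered with $p$ for odd $j$.

Thus the orbit is pseudo-ordered, and no neighborhood of $p$ in $\omega(p)$ is ordered or unordered. So $\omega(p)$ has no homogeneous cyclic decomposition. By Theorem A it is an adding machine. ∎

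*Proof of Theorem D(b).* Use the notation of Section 3 with $y=x$. By compactness there is a $\kappa>0$ such that
$$DF(z)v+h\in\operatorname{int}C\qquad\text{for }z\in K,\ v\in C\setminus\{0\},\ \|h\|\le2\kappa\|v\|.\tag{5.2}$$
Put $\theta=\kappa/(\kappa+\max_K\|DF\|)$ and $\varepsilon=\kappa/(1+2/\theta)$.

Suppose the conclusion fails. By the proof of Theorem A, Proposition 3.6(b) then applies, and for every $n$ some $K_n(z)$ is neither ordered nor unordered. So $K$ is an adding machine, and some $K_n(z)$ of arbitrarily small diameter contains both an ordered pair of distinct points and an unordered pair.

Let $Z\subset K^4$ be the orbit closure of such a quadruple. In group coordinates $Z$ is a coset of the diagonal, so it is minimal and is mapped onto itself. Consequently, for *every* $(p,q,p',q')\in Z$ the four entries lie in one $n$-cell, and
$$u:=p-q\in C\setminus\{0\},\qquad u':=p'-q'\notin C.$$
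For the last assertion, note that $\{u'\in C\}$ is a closed, forward invariant, proper subset of $Z$, and so is empty.

Let $\hat u,\hat u'$ be the values of $u,u'$ at the image point. If the diameters were chosen small enough, then throughout $Z$
$$\|\hat u-DF(p)u\|\le\varepsilon\|u\|,\qquad\|\hat u'-DF(p)u'\|\le\varepsilon\|u'\|.\tag{5.3}$$
By (5.2), $C$ contains the ball about $\hat u$ of radius $\kappa\|u\|\ge\theta\|\hat u\|$. Every point of $Z$ is an image, so $C$ always contains the ball of radius $\theta\|u\|$ about $u$.

Since $-\lambda u'\notin C$ for $\lambda>0$, we get $\|u+\lambda u'\|\ge\theta\|u\|$ for all $\lambda\ge0$. Hence
$$\|u\|+\lambda\|u'\|\le(1+2/\theta)\|u+\lambda u'\|.$$
By (5.2) and (5.3), $u+\lambda u'\in C$ now implies $\hat u+\lambda\hat u'\in\operatorname{int}C$.

It follows that the set of $\lambda\ge0$ for which $u+\lambda u'\in C$ throughout $Z$ is open in $[0,\infty)$. It is also closed and contains $0$, so it is all of $[0,\infty)$. Dividing by $\lambda$ and letting $\lambda\to\infty$ gives $u'\in C$, a contradiction. ∎

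## 6. Discussion and further results

• *Classical monotone maps.* Let $X$ be ordered by a closed, convex, pointed cone $X_+$ with nonempty interior. Write $x<y$ if $y-x\in X_+\setminus\{0\}$, and $x\ll y$ if $y-x\in\operatorname{int}X_+$. Theorem B shows what remains of Hirsch's dichotomy in discrete time.

**Proposition 6.1.** *Let $F$ be continuous, with $Fu\ll Fv$ whenever $u<v$. If $x<y$ have precompact orbits, then either they are asymptotic, or $\omega_m(x)\ll\omega_m(y)$ for some $m$.*

*Proof.* Suppose they are not asymptotic. Theorem B(a), with $C=X_+\cup(-X_+)$, gives $\omega_m(x)\sim\omega_m(y)$. By uniform continuity on the orbit closures, $x$ and $y$ are not asymptotic under $F^m$ either. So there are $p\in\omega_m(x)$ and $q\in\omega_m(y)$ with $p<q$.

A compact limit set of a strongly monotone map contains no two points related by $<$ (see [10]). Let $p'\in\omega_m(x)$ and $q'\in\omega_m(y)$. The inequality $p'\ge q$ would give $p'>p$, so $p'<q$. The inequality $q'\le p'$ would then give $q'<q$, so $p'<q'$. Applying $F^m$ and using invariance gives the result. ∎

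• *Nested cones.* Theorem A also shows that, between distinct points of limit sets, the order is preserved backward in time.

**Proposition 6.2.** *Assume (H), and let $x,y$ have precompact orbits. If $u\in\omega(x)$, $v\in\omega(y)$, $Fu\ne Fv$ and $Fu\sim Fv$, then $u\sim v$.*

*Proof.* In case (i) of Theorem A, the pieces containing $Fu$ and $Fv$ are ordered with each other. Apply $F^{m-1}$, where $m$ is a common period of the two decompositions. In case (ii), $F^{m_\nu}u\sim F^{m_\nu}v$, and $F^{m_\nu}$ tends to the identity on the adding machine. ∎

Suppose now that $F$ satisfies (H) for each cone of a nested family $\{0\}=C_0\subset C_1\subset\cdots$ whose union contains $\omega(x)-\omega(x)$. Let $\Theta:X\to\mathbb R^d$ be continuous and linear, with $\Theta(Fu-Fv)\ne0$ whenever $u-v\in C_i$ and $Fu-Fv\notin C_{i-1}$.

Then $\Theta$ embeds $\omega(x)$ in $\mathbb R^d$. Indeed, write two distinct points of $\omega(x)$ as $Fu,Fv$ with $u,v\in\omega(x)$, take the least $i$ with $Fu-Fv\in C_i$, and apply Proposition 6.2. This gives, for continuous maps, an embedding theorem of the kind proved for smooth systems in [7, 15].

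• *Unordered pieces.* In Theorem B(b), the pieces themselves need not be ordered, and their dimension is not bounded in terms of $k$. To see this, take $X=\mathbb R\times\mathbb R^d$ and the rank-one cone $C=\{(w,z):|z|\le|w|\}$. Let $h:\mathbb R^d\to\mathbb R^d$ be any smooth bounded map with Lipschitz constant $\ell$.

Choose a smooth function $g$ with $g(\pm1)=\mp1$ and $g'\le-\frac12$, and with $g'\le-\ell-\frac12$ on a neighborhood of $\pm1$. Choose a smooth function $0\le\chi\le1$ compactly supported in that neighborhood, with $\chi(\pm1)=1$. After replacing $h$ by the conjugate map $\varepsilon h(\cdot/\varepsilon)$, we may assume $|h|<1$ and $\sup|\chi'|\cdot\sup|h|<\frac12$.

Then $|\chi'||h|+\chi\ell<|g'|$. Integrating along segments with direction in $C$ shows that
$$F(w,z)=\big(g(w),\chi(w)h(z)\big)$$
is strongly monotone. Every orbit $\big((-1)^n,h^n(z)\big)$ is pseudo-ordered with lag one. Its limit set consists of two unordered pieces, which are copies of the limit sets of $z$ and $h(z)$ under $h^2$.
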